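# Obstructions to alternating embeddings: every alternation number, and a counterexample in genus 15

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohar and Škoda determined the obstructions to two-vertex alternating embeddings in the torus. Their theorem is the case $m=2$ of a problem about drawings in which two terminals alternate $m$ times. We determine the obstructions for every $m$. In every genus, this yields all obstructions to alternating embeddings whose non-terminal part is a forest. We also disprove their conjecture that every obstruction for genus $k$ embeds in the surface of genus $k$.

## 1. Introduction

Graphs are finite and simple, and have two terminals $x,y$. In taking minors, terminals may not be deleted or identified with each other. An *obstruction* for a class is a minor-minimal graph outside it. We write $g$ for orientable genus and $G/xy$ for $G$ with its terminals identified.

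A face is *$xy$-alternating* if its boundary walk contains $x,y,x,y$ in this order. Let $\mathcal A^k$ consist of the graphs of genus less than $k$, together with those of genus $k$ that embed in $\mathbb S_k$ with such a face. Let $\mathcal F^k$ be its set of obstructions.

The *alternation number* $a(G)$ is the least $m\ge1$ such that each terminal can be cut into $m$ vertices and the result drawn in a disc, with $x_1,y_1,\dots,x_m,y_m$ on the boundary in this order. It is minor-monotone. It is finite exactly when $G/xy$ is planar, and equals 1 exactly when $G+xy$ is planar. The *rank* of $G$ is $r(G)=a(G)-1$. Put
$$\mathcal B_m=\{G: G\text{ is planar or }a(G)\le m\}.$$

### Previous results

Mohar and Škoda showed that $\mathcal A^1=\mathcal B_2$ [1, Lemma 6]. Their main theorem lists the obstructions for this class [1, Theorem 30]. It underlies their classification of the torus obstructions of connectivity two [3]. They also gave a linear-time algorithm for minimizing label transitions, which computes $a$ [2].

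They conjectured that every graph in $\mathcal F^k$ embeds in $\mathbb S_k$ [1, Conjecture 12], and proved this for $k=1$. I know of no earlier classification for any $m\ge3$, and no earlier resolution of the conjecture.

### The graphs in the classification

As in [1], we describe $G$ by $H=G-x-y$, giving neighbours of $x$ the label $X$ and neighbours of $y$ the label $Y$. A *cactus* is a graph, possibly disconnected, whose blocks are edges and cycles.

A *marking* of a labelled cactus gives each pair (vertex, block containing it) one of the marks $\mathsf X,\mathsf Y,\mathsf S,\mathsf N$. A label counts as a further mark $\mathsf X$ or $\mathsf Y$ at its vertex. A vertex is

- *odd* if it is unlabelled and its number of marks $\mathsf S$ is odd and at least 3;
- *mixed* if it has marks $\mathsf X$ and $\mathsf Y$ but no mark $\mathsf S$, and each of its labels is its only mark of that kind.

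A mixed vertex is a *pin* of a block $K$ if its mark in $K$ is $\mathsf X$ or $\mathsf Y$ and is its only mark of that kind.

Call $G$ **admissible** if $xy\notin E(G)$ and $H$ is a cactus with a marking satisfying the following rules.

**(M1)** Every vertex is odd or mixed. No two odd vertices are adjacent.

**(M2)** Every block is one of the following.

- An edge with marks $\mathsf S$ and $\mathsf N$.
- A *neutral cycle*: all its marks are $\mathsf S$ or $\mathsf N$, and the number of its mixed vertices minus the number of its odd vertices marked $\mathsf N$ is odd and at least 3.
- An *alternating cycle*: it has no mark $\mathsf N$, its marks $\mathsf X,\mathsf Y$ alternate when marks $\mathsf S$ are skipped, and it has two nonadjacent pins or at least three pins.

**(M3)** Every labelled vertex $v$ has a mark $\mathsf N$, or lies on an alternating cycle $K$ containing either a pin at distance at least 2 from $v$ or another mixed vertex with the same mark in $K$ as $v$.

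Let $\mu,\omega,\gamma,c$ count the mixed vertices, odd vertices, alternating cycles and components of $H$. Call a graph of finite positive rank *critical* if every proper minor has smaller rank.

**Theorem 1.** *For $m\ge1$, the critical graphs of rank $m$ are exactly the admissible graphs with $\mu-\gamma-c=2m$.*

Two examples are $P_m$, where $H$ is a $(2m+1)$-cycle with both labels on every vertex, and $Q_m$, where $H$ is a $(2m+2)$-cycle labelled $X,Y$ alternately. Both are planar.

### Main results

**Theorem 2.** *For every $m\ge2$, the obstructions for $\mathcal B_m$ are exactly the following, up to exchanging the terminals.*

1. *The three graphs obtained from $K_5$ or $K_{3,3}$ by splitting a vertex into two adjacent terminals, each keeping an old edge, and the four graphs consisting of $K_5$ or $K_{3,3}$ and one or two isolated terminals.*
2. *The admissible graphs with $\mu-\gamma-c=2m$, other than $P_m$ and $Q_m$.*
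3. *$P_m$ plus the edge $xy$ or a chord of its cycle.*
4. *$Q_m$ plus the edge $xy$; $Q_m$ plus a chord whose ends have distance at least 3 on the cycle; and $Q_m$ with a second label on one vertex and a chord joining that vertex's two neighbours.*
5. *$P_m$ with the labels of one vertex moved to a new leaf attached to that vertex.*
6. *For $m=2$ only, $Q_2$ with a new vertex joined to the three vertices labelled $Y$.*

The case $m=2$ recovers the main theorem of [1]. It also removes two redundant graphs from the 2011 list. As they arise in the proof of [1, Lemma 25], Tripod contracts to Star and Mirror contracts to Hexagon, in each case along an edge at a terminal.

**Theorem 3.** *Let $k\ge1$ and let $H$ be a forest. Then $G\in\mathcal F^k$ if and only if $xy\notin E(G)$, $H$ has no isolated vertex, and $H$ has a bipartition $(U,U')$ such that*

- *every vertex of $U'$ has both labels;*
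- *every vertex of $U$ is unlabelled and has odd degree at least 3;*
- $\sum_{u\in U}(\deg u-1)=4k$.

**Theorem 4.** *For every $k\ge15$, some graph in $\mathcal F^k$ does not embed in $\mathbb S_k$. Thus Conjecture 12 of [1] is false.*

We do not determine all of $\mathcal F^k$ for $k\ge2$. Already $\mathcal F^2$ contains every torus obstruction with two isolated terminals added.

The reduction to boundary cycles and the use of overlapping bridges below follow [1]. Computing transitions block by block follows [2].

## 2. Reduction to cacti

Suppose $a(G)<\infty$. The edge $xy$ does not affect $a$, so delete it. Identify $x,y$ to a vertex $z$, keeping parallel edges. A planar embedding gives a cyclic word of labels around $z$. Let $t(H)$ be the least number of changes of letter in such a word. Then $t$ is even and
$$r=\max(0,\,t/2-1).$$
Call $G$ *reduced* if every component of $H$, and of each $H-v$, contains both labels.

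**Lemma 5.** *Suppose $a(G)<\infty$.*

*(a) Rank is additive over the components of $H$.*

*(b) If $G$ is not reduced, it has a proper minor of the same rank that is planar if and only if $G$ is.*

*(c) If $G$ is reduced, each 2-connected block of $H$ has a planar embedding with a facial cycle containing all its labelled vertices and all cutvertices of $H$ in it. Replacing the blocks by these cycles preserves rank.*

*Proof.* (a) The edges from $z$ to different components do not interlace, so some component occupies an interval around $z$. Concatenating words with $t_1$ and $t_2$ cyclic changes gives at least $\max(t_1,t_2,t_1+t_2-2)$ cyclic changes. Induction gives the lower bound. For the upper bound, insert one embedding at a change of the other, matching the end letters. Words using only one letter add no rank.

(b) A component of $H$ missing a label, or an unlabelled component of $H-v$, gives a planar piece attached at no more than one vertex. Delete it. Otherwise, suppose a component $D$ of $H-v$ has only the label $X$. There is a $v$–$y$ path avoiding $D$ and $x$, so $G[D\cup\{v,x\}]+vx$ is a minor of $G/xy$ and is planar. This piece can be drawn along an edge $vx$. Contract it to that edge.

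(c) In a planar embedding of $G/xy$, take the boundary of the face of the block containing $z$. Every labelled vertex or cutvertex in the block has a path to $z$ outside the block, so it lies on this cycle. After the replacement, the cycle has only one bridge, so one of its sides is empty in every planar embedding. The rest of the block can be restored there. ∎

## 3. Computing the rank of a cactus

Let $H$ be a connected labelled cactus. The *branches* at $v$ are its labels and, for each block containing $v$, the part of $H$ reached through that block. We assign sets of words recursively.

- A label gives its letter.
- A set of branches at one vertex gives all concatenations of their words, in any order.
- The branch through a block $vv_1\dots v_n$, where $n=1$ for an edge, gives the words $W_1\cdots W_n$ and their reversals. Here $W_i$ is a word of the other branches at $v_i$.

The cyclic words of $H$ are the words of the set of all branches at any one vertex. Indeed, all labels lie on the side of each cycle containing $z$, and we may freely permute branches and reflect cycles.

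For $p,q\in\{X,Y\}$, using brackets for indicators, put
$$\mathsf N(p,q)=[p\ne q],\qquad \mathsf S(p,q)=[p=q],$$
$$\mathsf X(p,q)=[p\ne X]+[q\ne X],\qquad \mathsf Y(p,q)=[p\ne Y]+[q\ne Y].$$
A set of words has *type* $T$ and *weight* $w$ if, for all $p,q$, the least number of changes in $pWq$ over its words $W$ is $w+T(p,q)$. The weight is odd for type $\mathsf S$ and even otherwise.

To evaluate a concatenation, pass a current letter through its factors. Type $\mathsf N$ keeps the letter, $\mathsf S$ switches it, and $\mathsf X,\mathsf Y$ require their own letter. Every further change costs 1. This gives the following six *classes* of sets of branches at a vertex.

| Class | Types of the branches | Type of the set |
|---|---|---|
| **o** | an odd number of $\mathsf S$ | $\mathsf S$ |
| **e** | a positive even number of $\mathsf S$ | $\mathsf N$ |
| **d** | no $\mathsf S$; both $\mathsf X$ and $\mathsf Y$ | $\mathsf S$ |
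| **x** | no $\mathsf S$ or $\mathsf Y$; some $\mathsf X$ | $\mathsf X$ |
| **y** | no $\mathsf S$ or $\mathsf X$; some $\mathsf Y$ | $\mathsf Y$ |
| **n** | only $\mathsf N$, or no branches | $\mathsf N$ |

Weights add, with an extra 1 in class **d**. In the first two rows both current letters occur, so branches of types $\mathsf X,\mathsf Y$ can be inserted at no extra cost.

The *class of $v$ in a block $K$* is the class of its other branches. Call $v$ a *pin* of $K$ if this class is **x** or **y**, and a *switch* if it is **o** or **d**.

By induction, the branch through $K$ at $v$ has a type, given by the following **block rule**. If $K-v$ has no pin, the type is $\mathsf S$ or $\mathsf N$ according as $K-v$ has an odd or even number of switches. Otherwise, pass the letter of the nearest pin in each direction towards $v$, changing it at every switch. If the two arriving letters agree, the type is that letter. If they differ, it is $\mathsf S$.

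We need three formulas for $t$. In each, $W$ is the total weight of the branches hanging off the block, vertex or path concerned.

**Blocks.** Regard an edge as a cycle of length two. The pins cut $K$ into *intervals*; with no pin, $K$ is one interval. An interval is *frustrated* if its number of switches, plus 1 when its end pins have different classes, is odd. Passing a letter around $K$ gives
$$t=W+\#\{\text{vertices of class }\mathbf d\}+\#\{\text{frustrated intervals}\}.\tag{1}$$

**Vertices.** Formula (1) also applies to a single vertex, regarded as a cycle of length one. According to the class of all its branches,
$$t=W+2\ \text{ for }\mathbf d,\qquad t=W+1\ \text{ for }\mathbf o,\qquad t=W\ \text{ otherwise}.\tag{2}$$
In particular, deleting a label lowers the rank by at most 1.

**Paths.** Along a path of cut edges, give each vertex the class of its branches off the path. Start in state $\mathsf N$. At each vertex, the new state is the type of those branches together with one branch whose type is the incoming state. The class table gives:

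| Class | In: $\mathsf N$ | In: $\mathsf S$ | In: $\mathsf X$ | In: $\mathsf Y$ |
|---|---|---|---|---|
| **o** | $\mathsf S$ | $\mathsf N$ | $\mathsf S$ | $\mathsf S$ |
| **e** | $\mathsf N$ | $\mathsf S$ | $\mathsf N$ | $\mathsf N$ |
| **d** | $\mathsf S^*$ | $\mathsf S$ | $\mathsf S^*$ | $\mathsf S^*$ |
| **x** | $\mathsf X$ | $\mathsf S$ | $\mathsf X$ | $\mathsf S^*$ |
| **y** | $\mathsf Y$ | $\mathsf S$ | $\mathsf S^*$ | $\mathsf Y$ |

A star indicates an extra unit of weight, and we then call the vertex *charged*. Thus
$$t=W+\#\{\text{charged vertices}\}+[\text{the final state is }\mathsf S].\tag{3}$$
In a maximal run of consecutive pins, the first is uncharged and at most one is charged.

## 4. Proof of Theorem 1

In the next three lemmas, $H$ is a connected labelled cactus with at least one edge.

**Lemma 6.** *Every contraction of an edge of a block $K$ lowers $t$ if and only if:*

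*(i) no vertex has class **n** in $K$, and no two adjacent vertices both have class **o** or **e**;*

*(ii) every interval is frustrated;*

*(iii) $K$ has no pins, two nonadjacent pins, or at least three pins.*

*Proof.* Contraction unites two sets of branches. By (1), the possibilities are as follows.

- If one end has class **n**, both have class **o** or **e**, or they are pins of the same class, then $t$ is unchanged.
- Merging **d** with **d**, **o** or **e** removes a **d** and changes the parity of its interval. This lowers $t$ exactly when the interval is frustrated.
- Merging a pin with **d**, **o** or **e** removes the pin. This lowers $t$ exactly when its two intervals are distinct and frustrated.
- Merging **x** with **y** replaces the frustrated interval between them by a **d**. This lowers $t$ exactly when the two neighbouring intervals are distinct and frustrated.

These cases prove sufficiency. They also show that a contraction lowers $t$ only if its edge lies in a frustrated interval, so (i) and (ii) are necessary. The last two cases exclude a single pin and exactly two adjacent pins. ∎

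Let (M2′) be (M2) without the words "at least 3" for neutral cycles. A neutral cycle is then just a cycle with marks $\mathsf S,\mathsf N$ and an odd number of marks $\mathsf N$.

**Lemma 7.** *All contractions of edges of $H$ and all deletions of labels lower $t$ if and only if $H$ has a marking satisfying (M1) and (M2′). In such a marking, the marks are the types of the branches.*

*Proof.* By (2), deleting a label $X$ lowers $t$ exactly when the other branches at its vertex have class **y**. The case of $Y$ is symmetric.

Suppose all these operations lower $t$, and mark the branches by their types. Apply Lemma 6 and the block rule.

In a block without pins, the number of switches is odd. Switches get mark $\mathsf N$, and vertices of class **e** get $\mathsf S$. This includes all edge blocks.

In a block with pins, every interval is frustrated. So the arriving letters differ at a vertex of class **e**, agree at a switch, and are both opposite to the letter of a pin. Vertices of class **e** therefore get $\mathsf S$, and the other marks alternate between $\mathsf X$ and $\mathsf Y$. This proves (M2′).

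A vertex with a mark $\mathsf S$ has class **e** in that block and is unlabelled, so it is odd. Any other vertex has class **d** or is a pin with the opposite mark, so it is mixed. Lemma 6(i) completes (M1).

Conversely, take a marking satisfying (M1) and (M2′). Classes computed from the marks are as follows. An odd vertex has class **e** in a block where it is marked $\mathsf S$, and class **o** in any other block. A pin has the class opposite to its mark. Other mixed vertices have class **d**. With these classes, (M2′) says that the block rule returns the prescribed marks. By induction on the size of a branch, the marks are the types. Conditions (i)–(iii) and the condition for deleting labels now follow directly. ∎

Under the conditions of Lemma 7, every block branch contains both labels, since otherwise contracting an edge in it would not change $t$. Also $t\ge4$, since a contraction lowers $t$ and retains both labels. Hence lowering $t$ is the same as lowering $r$.

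**Lemma 8.** *Assume (M1) and (M2′). All deletions of edges of $H$ lower $r$ if and only if (M2) holds. All contractions of edges at terminals lower $r$ if and only if (M3) holds.*

*Proof.* **Deleting a cut edge.** Its ends have classes **d** and **e**. Let their other branches have total weights $W_1$ and $W_2$, so $W_2\ge2$ and $t=W_1+W_2+2$. By (2), the two new components have $t=W_1+2$ and $t=W_2$. The rank falls by 1.

**Deleting a cycle edge.** Let the cycle have $q$ mixed vertices. If it is alternating, then $t=W+q$. In the resulting path, the pins form at least two runs, or one run of length at least three. At least two pins are uncharged, so (3) gives a value at most $W+q-1$.

If the cycle is neutral, then $t=W+q+1$. By (3) and parity, the deletion preserves $t$ exactly when all $q$ mixed vertices are charged. Each of the $q$ gaps between consecutive mixed vertices contains at most one vertex. Call a gap *bare* if it contains no vertex of class **o**. The number of bare gaps is the odd difference in (M2).

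If a bare gap survives the deletion, the mixed vertex after it is uncharged. If there is only one bare gap and we delete an edge in it, all mixed vertices are charged. So all deletions lower $t$ exactly when there are at least three bare gaps.

**Contracting $xv$.** The block branches $\beta$ at $v$ have type $\mathsf N$ or $\mathsf Y$. Their weights $w_\beta$ are positive and even, and $r=\sum w_\beta/2$ by (2). The contraction turns each $\beta$ into a separate component $H_\beta$, in which the old neighbours of $v$ are labelled $X$. By the definition of type,
$$t(H_\beta)\le w_\beta\ \text{ for type }\mathsf N,\qquad t(H_\beta)\le w_\beta+2\ \text{ for type }\mathsf Y.$$
Thus the rank falls exactly when some $\beta$ has type $\mathsf N$, or has type $\mathsf Y$ and satisfies $t(H_\beta)<w_\beta+2$.

Let $\beta$ have type $\mathsf Y$. Its block is an alternating cycle $K=vv_1\dots v_n$, and (M2′) forces $n\ge3$. Let $K$ have $q$ mixed vertices, and let $W'$ be the total weight of the branches off $K$ at $v_1,\dots,v_n$. Applying (1) to $\beta$ together with the label $X$ at $v$ gives $w_\beta+2=W'+q$.

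We compute $t(H_\beta)$ on the path $v_0v_1\dots v_{n+1}$, whose new ends carry only the label $X$. This path has $q+1$ vertices of classes **d**, **x**, **y**. By (3) and parity, $t(H_\beta)<W'+q$ exactly when at least three of them are uncharged.

If some $v_i$ with $1<i<n$ is a pin, three pins are uncharged. Indeed, there are then at least three runs, or two runs one of which has length at least three, or one run of length at least five.

Otherwise there are just the two end runs, each containing an uncharged pin. Follow the path table along $v_1,\dots,v_n$. As long as all earlier vertices marked $\mathsf Y$ are odd, vertices marked $\mathsf X$ are entered in state $\mathsf X$ or $\mathsf N$, and vertices marked $\mathsf Y$ in state $\mathsf S$. The first mixed vertex marked $\mathsf Y$, if there is one, has class **d** and is a third uncharged vertex. If there is none, every **d** is charged and each end run has exactly one uncharged pin. This is condition (M3). ∎

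By Lemma 5, a critical graph has no edge $xy$ and its $H$ is a cactus. Such a graph is critical exactly when each component of $H$ represents a critical graph. Isolated vertices of $H$ are excluded both by criticality and by admissibility. Lemmas 7 and 8 therefore show that critical and admissible graphs coincide.

It remains to compute the rank. Let $H$ be connected, with $b$ blocks. It has $I=\mu+\omega+b-1$ vertex–block incidences. For an incidence $(v,K)$, let $w_{vK}$ be the weight of the branch through $K$, and $w'_{vK}$ the weight of the set of other branches at $v$. Let $p_K$ count the pins of $K$. Formulas (1) and (2) give
$$t=\sum_{K\ni v}w_{vK}+1+[v\text{ is mixed}],$$
$$t=\sum_{v\in K}w'_{vK}+\max(1,p_K),$$
$$t=w_{vK}+w'_{vK}+1+[v\text{ is a pin of }K].$$
Sum the first over vertices and the second over blocks, and subtract the sum of the third over incidences. The result is
$$t=\omega+2\mu+(b-\gamma)-I=\mu+1-\gamma.$$
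Additivity gives $2r=\mu-\gamma-c$. ∎

Deleting a label of a cactus lowers its rank by at most 1. Hence **every graph of finite rank at least $m$ has an admissible minor of rank $m$.**

## 5. Proof of Theorem 2

We use the following from [1, Lemma 16, the proof of Lemma 17, and Theorem 30]. The seven graphs in item 1 are obstructions for $\mathcal B_2$ and have $a=\infty$. Every nonplanar graph with $a=\infty$ has one of them as a minor. They are therefore exactly the obstructions for $\mathcal B_m$ with $a=\infty$. Assume from now on that $a<\infty$.

If a critical graph is planar, its terminals are not on a common face, so a cycle $C$ of $H$ separates them. Any component of $H-V(C)$ would contain both labels and join $x$ to $y$. Thus $H=C$. The planar critical graphs of rank $m$ are therefore $P_m$ and $Q_m$, and all graphs in item 2 are obstructions.

### Completeness

All graphs in items 3–6 have rank at least $m$. They are also nonplanar. For those containing $xy$, this follows from $a>1$. In item 5, contracting the leaf into $x$ gives $P_m+xy$ minus one label, which has positive rank. In the other cases, the cycle has three pairwise overlapping bridges.

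Let $G$ be an obstruction not in item 2. It suffices to find a graph from items 3–6 as a minor. By Lemma 5, $G$ is reduced. Let $H_0$ be the cactus from Lemma 5(c). It has a critical minor of rank $m$, which must be $P_m$ or $Q_m$. The cycle of this minor comes from a cycle $C$ of $H_0$.

If $xy\in E(G)$ or $H$ is disconnected, we obtain $P_m+xy$ or $Q_m+xy$.

Suppose $H_0$ is connected and differs from $C$. Contract one component of $H_0-V(C)$ to a leaf with both labels, and contract the others into $C$. We obtain $P_m$ or $Q_m$ with the labels of one vertex replaced by this leaf. The first is item 5. In the second, contracting the leaf into the appropriate terminal gives $Q_m+xy$.

We are left with $H_0=C$ and $xy\notin E(G)$. We can *select* either $2m+1$ vertices with both labels, or $2m+2$ vertices carrying $X,Y$ alternately. To see this for a $P_m$ minor, note that it gives $2m+1$ disjoint arcs containing both labels. If one arc has them on distinct vertices, the second selection exists.

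The bridges of $C$ in $H$ do not overlap one another. Since $G$ is nonplanar, the overlap graph of all bridges is not bipartite [1, Theorem 3]. Hence some bridge $B$ in $H$ overlaps the stars at both $x$ and $y$. Call an open arc of $C$ *rich* if it contains both labels, and *poor* otherwise.

**Case 1: two attachments $p,q$ of $B$ bound two rich arcs.** Reduce $B$ to the chord $pq$. If one arc has no selected vertex, contract it to a vertex and select that vertex in place of the next selected vertex on $C$. Let $1\le i\le j$ count the selected vertices in the two arcs.

Contract $C$ onto its selected vertices, moving $p$ and $q$, when unselected, into the arc containing $j$ of them. The first kind of selection gives item 3.

For the second kind, if $i=1$, keep both labels of the smaller arc to get the last graph of item 4. If $2\le i\le2m-2$, we get $Q_m$ with a chord of distance at least 3. The only other possibility is $m=2$ and $i=j=3$. Moving $p,q$ into different arcs then gives such a chord.

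**Case 2: no such attachments exist.** Choose a maximal poor arc $(p,q)$ bounded by attachments. Since $B$ overlaps both stars, it has an attachment $s$ in $(q,p)$. By maximality, $(p,s)$ and $(s,q)$ are rich. Thus $(p,q)$, $(q,s)$ and $(s,p)$ are all poor.

A poor arc contains no selected vertex of the first kind, and at most one of the second kind. So $m=2$, the selection is of the second kind, and $p,q,s$ are alternate selected vertices. This gives item 6.

### Minimality of items 3–6

An admissible graph of rank $m$ has $\nu=2m+c+\gamma+\omega$ non-terminal vertices. If $\gamma=0$, it has $2\mu$ labels and $H$ has at least $\mu$ edges, so it has at least $6m+3$ edges in all. Consequently, among these graphs:

- Only $P_m$ has $\nu\le2m+1$ and at most $6m+3$ edges.
- Only $Q_m$ has $\nu\le2m+2$ and at most $4m+6$ edges. Here $c=\gamma=1$ and $\omega=0$, and any neutral cycle would add at least one edge and two labels to the count $4m+4$.

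So a proper minor of rank at least $m$ of a graph in item 3 is $P_m$. For item 4, such a minor must be a spanning subgraph containing $Q_m$. Since $H$ has a unique Hamilton cycle, it arises by deleting added edges. All these minors are planar.

In item 5, contracting the pendant edge of $H$ or deleting a label of the leaf gives a planar graph. Deleting a cycle edge, or contracting a cycle vertex into a terminal, leaves a tree with at most three leaves and both labels on all but at most one vertex. The path table and (2) give $t\le4$. Every other operation gives $t=2m$ by (1).

In item 6, any operation on an added edge gives a planar graph. Deleting a label or contracting a cycle edge lowers the rank as it does in $Q_2$, since the new vertex can stay inside the cycle. Contracting an edge at $x$ gives a boundary cycle with classes **d, x, y, x, d, n**, so $t=4$. Contracting an edge at $y$ gives classes **y, o, x, o**, so $t=2$. Finally, deleting a cycle edge leaves a neighbour of $x$ of degree two, which reduces to a contraction at $x$. ∎

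## 6. Proof of Theorem 3

Let $G^*$ be $G$ with a copy of $K_5-xy$ attached at the terminals. We use the following criterion of Decker, Glover and Huneke [4]; see also [1, Lemma 6].

**(D1)** *If $G$ is connected and $G^*$ embeds in $\mathbb S_k$, then $G\in\mathcal A^k$.*

Let $J$ be $K_{3,3}$ with two terminals in the same part. Its labelled graph is a claw whose three leaves have both labels. Both $J$ and $K_5-xy=P_1$ are critical of rank 1. In particular, either can be drawn in an alternating face.

Suppose $H$ is a forest. We first show that
$$2g(G)\ge r(G).\tag{4}$$
Delete $xy$ and the components of rank zero, and assume $c\ge1$ components remain. In a minimum genus embedding, contract each of them to a vertex, keeping parallel edges. Let $E$ be the number of edges left. There are $E$ corners at the contracted vertices. Let $T$ of them lie between an edge to $x$ and an edge to $y$.

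Every rotation system of a tree is planar, so $T\ge2r+2c$. Every face contains at least two of these $T$ corners or at least one of the other $E-T$. There are thus at most $E-T/2$ faces, and
$$2-2g\le(c+2)-E+(E-T/2)\le2-r.$$
This proves (4).

If $G\in\mathcal A^k$, then either $g(G)\le k-1$, or $G$ with $J$ attached embeds in $\mathbb S_k$. In both cases (4) gives $r(G)<2k$.

Conversely, suppose $r(G)<2k$. We may assume $G$ is connected, since unlabelled components are irrelevant and $G$ is planar if no path joins its terminals. We have $a(G^*)\le2k+1$. Draw the cut graph in a $(4k+2)$-gon with the copies of the terminals at the corners. Identifying opposite sides gives $\mathbb S_k$ and identifies alternate corners. So $G\in\mathcal A^k$ by (D1).

The condition that $H$ is a forest is minor-closed. The members of $\mathcal F^k$ satisfying it are therefore the critical graphs of rank $2k$ whose $H$ is a forest. For forests, Theorem 1 gives exactly the stated description, with $U$ the set of odd vertices and $\mu-c=\sum_{u\in U}(\deg u-1)$. ∎

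## 7. Proof of Theorem 4

We need the genus formula of [4], as stated in [1, Theorem 5] and [3].

**(D2)** *Let connected graphs $G_1,G_2$ share exactly two vertices $u,v$, nonadjacent in both. Let $\epsilon_i=1$ if $G_i+uv$ has a minimum genus embedding with a $uv$-alternating face, and $\epsilon_i=0$ otherwise. Then*
$$g(G_1\cup G_2)=\min\{g(G_1)+g(G_2)+1,\ \ g(G_1+uv)+g(G_2+uv)-\epsilon_1\epsilon_2\}.$$

In particular,
$$g(G_1\cup G_2)\le g(G_1+uv)+g(G_2+uv).\tag{5}$$

For a graph $\Gamma$ and $R\subseteq E(\Gamma)$, form $\Gamma\langle R\rangle$ by retaining the edges in $R$ and replacing every other edge $pq$ by a copy of $J$ with terminals $p,q$.

**The graph.** Let $K_{3,3}$ have parts $\{u,x,y\}$ and $\{v,v_2,v_3\}$. Take a copy of $K_{3,4}$ that shares with it exactly the edge $f=uv$ and its ends. Put
$$G_1=(K_{3,3}-f)\langle\emptyset\rangle,\qquad G_2=(K_{3,4}-f)\langle\emptyset\rangle,\qquad G=G_1\cup G_2.$$
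Then $G$ has 87 vertices and 171 edges. Its terminals are $x,y$.

A *model* of $\Gamma\langle R\rangle$ is an orientable cellular embedding of the following multigraph: in place of each copy of $J$, use one vertex with four edges, leading to $p,q,p,q$ in cyclic order. Since $a(J)=2$, a model yields an embedding of $\Gamma\langle R\rangle$ in the same surface, preserving alternating faces.

### The lower bound

**Lemma 9.** *Let $\Gamma$ be connected and bipartite, with $n$ vertices and minimum degree at least two. If $h$ edges are replaced, then*
$$2g(\Gamma\langle R\rangle)\ge2-n+2h+|R|/2.$$

*Proof.* In a minimum genus embedding, contract the claw of each copy of $J$. The rotation at the new vertex consists of three consecutive pairs, each with one edge to $p$ and one to $q$. Keep four edges in the order $p,q,p,q$. This gives a model of no larger genus, with $n+h$ vertices and $4h+|R|$ edges.

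Its faces project to closed walks in $\Gamma$ of positive even length, with total length $4h+2|R|$. A walk of length two would use both sides of a retained edge, or two consecutive corners at a new vertex. In either case the face would turn back along an edge, forcing a vertex of degree one. So there are at most $h+|R|/2$ faces. Apply Euler's formula. ∎

The lemma gives
$$g(G_1)\ge6,\qquad g(G_1+f)\ge7,\qquad g(G_2)\ge9,\qquad g(K_{3,4}\langle\emptyset\rangle)\ge10.$$
If $\epsilon_2=1$, we can draw $J$ in a $uv$-alternating face of $G_2+f$, so $g(G_2+f)\ge10$. In either case $g(G_2+f)-\epsilon_2\ge9$. By (D2),
$$g(G)\ge\min\{6+9+1,\ 7+9\}=16.\tag{6}$$

### Constructing models

Suppose plane subgraphs $D_1,\dots,D_s$ of $\Gamma$, called *sheets*, cover each retained edge once and each other edge twice. Take disjoint copies of the sheets. For a vertex $p$, let $\rho_p$ be the product of the rotations at its copies.

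Choose a head $p$ for each twice-covered edge $pq$. Let its copies have ends $\alpha',\alpha''$ at $p$ and corresponding ends $\beta',\beta''$ at $q$. Replace the two copies by a vertex joined to these four ends, with rotation $(\alpha',\beta',\alpha'',\beta'')$. Also exchange the successors of $\alpha'$ and $\alpha''$ in $\rho_p$.

This preserves all facial walks. A walk from $p$ to $q$ stays on its own copy. A walk from $q$ to $p$ arrives on the other copy, and the exchange returns it to its old continuation.

Regard each edge with head $p$ as joining the two sheets that contain it. If these edges form a spanning tree on the sheets containing $p$, the exchanges turn $\rho_p$ into a single cycle. When every $\rho_p$ is a single cycle, we have a model.

**Lemma 10.** *For every edge $e\ne f$ of the respective graph,*
$$g(K_{3,3}\langle e,f\rangle^*)\le6\qquad\text{and}\qquad g(K_{3,4}\langle e,f\rangle)\le8.$$

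*Proof.* For $K_{3,3}$, use the sheets $K_{3,3}-e$ and $K_{3,3}-f$. Each has four faces, and each has a face containing both $x$ and $y$.

By symmetry, assume $e$ is not incident with $x$. The graph $K_{3,3}-e-f$ is connected and contains one of the cycles $xv_2uv_3$ and $xv_2yv_3$. Direct an edge of that cycle towards $x$. The other six edges form a connected graph on six vertices, so we can direct them with every indegree equal to one. All $\rho_p$ are now single cycles except $\rho_x$, which has two cycles.

In each sheet, the two edges directed to $x$ divide the corners at $x$ into two arcs. Each cycle of $\rho_x$ combines one arc from each sheet, and reflecting the second sheet interchanges the pairing. Choose in each sheet a corner at $x$ of a face containing $y$. After reflecting if necessary, these corners lie in different cycles of $\rho_x$.

Exchange successors at these two corners. This joins the two cycles and merges the two faces into an $xy$-alternating face. The model has 13 vertices, 30 edges and 7 faces, so its genus is 6. Draw $K_5-xy$ in the alternating face.

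For $K_{3,4}$, number the larger part $1,2,3,4$ so that $f$ is incident with 1 and $e$ with 1 or 2. Write $K[I]$ for the subgraph induced by $I$ and the smaller part. Use the sheets
$$D_1=K[1,2,3]-f,\qquad D_2=K[1,2,4]-e,\qquad D_3=K[3,4].$$
They have $4+4+3=11$ faces.

Four twice-covered edges meet $\{1,2\}$. Direct one to 1, one to 2, and the other two to distinct vertices $h_1,h_2$ of the smaller part. This is possible because the four edges are distributed between 1 and 2 as $1+3$ or $2+2$. Direct $3h_1$ to 3 and $4h_2$ to 4. Direct the remaining edges at 3 and 4 to the smaller part.

Each numbered vertex lies in two sheets and is the head of one edge. Each other vertex lies in three sheets and is the head of two edges, which join different pairs of sheets. The spanning tree condition therefore holds everywhere. The model has 17 vertices, 42 edges and 11 faces, so its genus is 8. ∎

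### Conclusion

The graph $J+pq$ embeds in the torus. By (5), replacing a retained edge by $J$ increases genus by at most one. Lemma 10 therefore gives
$$g(G_1^*+f)\le7,\qquad g(G_2+f)\le9,\qquad g(G^*)\le16.$$

Let $G'$ arise from $G$ by deleting or contracting one edge. That edge lies in the copy of $J$ replacing some edge $e=pq$. Since $J$ is critical of rank 1, the altered copy together with $pq$ is planar. It can therefore be drawn along a retained edge $e$. By Lemma 10 and (5),
$$g((G')^*)\le\begin{cases}6+9=15&\text{if }e\in E(K_{3,3}),\\ 7+8=15&\text{if }e\in E(K_{3,4}).\end{cases}$$
As $G'$ is connected, (D1) gives $G'\in\mathcal A^{15}$. Together with (6), this shows that $G\in\mathcal F^{15}$ and that $G$ does not embed in $\mathbb S_{15}$.

For $k>15$, attach $k-15$ copies of $K_5$ as blocks at a non-terminal vertex. Genus is additive over blocks [5], so the resulting graph has genus $k+1$. After an operation in $G$, its starred graph has genus at most $15+(k-15)=k$. After an operation in a copy of $K_5$, the bound is $16+(k-16)=k$. By (D1), the graph belongs to $\mathcal F^k$. ∎
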